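\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\He}{\mathcal{H}_\varepsilon}
\newcommand{\Ae}{\mathcal{A}_\varepsilon}
\newcommand{\Be}{\mathcal{B}_\varepsilon}
\newcommand{\Ce}{\mathcal{C}_\varepsilon}
\newcommand{\Ke}{\mathcal{K}_\varepsilon}
\newcommand{\Me}{\mathcal{M}_\varepsilon}
\newcommand{\Se}{S_\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Time averages and hyperbolic relaxation]{Time Averages and Hyperbolic Relaxation with Dynamic Boundary Conditions}
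\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped wave equation
\[
\eps u_{tt}+u_t-\Delta u+f(u)=0,\qquad \eps\in(0,1],
\]
in a bounded domain of $\mathbb R^3$, with $f$ of critical growth and with
\[
\dn u+u+u_t=0
\]
on the boundary. Gal and Shomberg proved that its global attractors are bounded in $H^2\times H^1$, uniformly in $\eps$, and are upper-semicontinuous in the parabolic limit $\eps\to0$. We give a short proof under the same hypotheses. One estimate for differences of solutions shows that the average of a trajectory over $[t,t+e^{-\omega t}]$ is bounded in $H^2\times H^1$ and exponentially close to the trajectory. This replaces both the decomposition of the semiflow and the higher-order energy estimates. We also recover their exponential attractors, with a bound on the dimension that does not depend on $\eps$.
\end{abstract}

\maketitle
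\tableofcontents

\section{Introduction}

Fix a bounded domain $\Omega\subset\mathbb R^3$ whose boundary $\Gamma$ is $C^2$. For $\eps\in(0,1]$, the hyperbolic relaxation problem consists of the equation
\begin{equation}\label{h1}
\eps u_{tt}+u_t-\Delta u+f(u)=0\quad\text{in }(0,\infty)\times\Omega,
\end{equation}
the dynamic boundary condition
\begin{equation}\label{h2}
\dn u+u+u_t=0\quad\text{on }(0,\infty)\times\Gamma,
\end{equation}
and the data
\begin{equation}\label{h3}
u(0)=u_0,\qquad u_t(0)=u_1 .
\end{equation}
The hypotheses on $f\in C^2(\mathbb R)$ are those of \cite{GS}: for some $\ell\ge0$ and $\vartheta>0$,
\begin{equation}\label{f}
|f''(s)|\le\ell(1+|s|),\qquad
\liminf_{|s|\to\infty}\frac{f(s)}s>-\lambda,\qquad
f'(s)\ge-\vartheta .
\end{equation}
Here $\lambda>0$ is the largest constant such that $\lambda\int_\Omega u^2\le\int_\Omega|\nabla u|^2+\int_\Gamma u^2$ on $H^1(\Omega)$. Setting $\eps=0$ gives the parabolic problem
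\begin{equation}\label{p}
u_t-\Delta u+f(u)=0\ \text{ in }\Omega,\qquad \dn u+u+u_t=0\ \text{ on }\Gamma .
\end{equation}

The main theorem of Gal and Shomberg \cite{GS} says that the global attractors of \eqref{h1}--\eqref{h3} are upper-semicontinuous at $\eps=0$, in a norm that controls $u$, $u_t$ and their traces with no weight $\eps$. The model for this result is the theorem of Hale and Raugel \cite{HR} for Dirichlet conditions; see \cite{FGMZ,MPZ} for exponential attractors in that setting. Wave equations with boundary damping and critical $f$ are also studied in \cite{CEL,CLT,WZ}.

The difficulty is to bound the attractors in $H^2\times H^1$ uniformly in $\eps$. In \cite{GS} this is done by the method of Pata and Zelik \cite{PZ}. The solution is split between two auxiliary nonlinear problems. One part is shown to be bounded and to have a controlled dissipation integral, the other is shown to decay, and the equation for the first is then differentiated in time. A second splitting, with another higher-order estimate, gives exponential attractors. The abstract regularity criterion of Conti and Pata \cite{CP} also starts from a splitting.

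The closest earlier method is the quasi-stability theory of Chueshov and Lasiecka \cite{CL,Ch}. Our Lemma \ref{diff} is an estimate of their type, made uniform in $\eps$. Writing the critical term as a time derivative and controlling the remainder by the dissipation integral is a known device \cite{CL,PZ}, and the comparison of a trajectory with its own time shift is taken from \cite{CL}. In that theory one first obtains the attractor from a criterion for asymptotic smoothness, and then proves regularity along complete trajectories. The exponential attractors it provides are often known to be finite-dimensional only in a weaker space; see \cite{LLN} for a recent instance.

The present argument differs from these as follows.
\begin{itemize}
\item We apply the time shift to \emph{every} forward trajectory and then average over an exponentially short interval. This produces a ball of $H^2\times H^1$, of radius independent of $\eps$, that attracts exponentially (Theorem \ref{ball}). Existence and uniform regularity of the attractors follow together (Theorem \ref{global}), with no auxiliary problem and no separate compactness argument. Averaging into the domain of a generator is classical in linear semigroup theory \cite{BB}; we know of no earlier use of it for this purpose.
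\item Upper-semicontinuity (Theorem \ref{usc}) follows by comparing a trajectory on the attractor with the parabolic solution that starts at the same point. We need neither an extended semiflow nor limits of complete orbits.
\item The same estimate gives exponential attractors in the energy space (Theorem \ref{expo}). Their dimension is bounded independently of $\eps$, which answers the second of the three questions that close \cite{GS}.
\end{itemize}

No result of \cite{GS} is used in the proofs. Section \ref{s:par} fixes notation and describes \eqref{p}. Section \ref{s:hyp} proves the main theorem, and Section \ref{s:exp} treats exponential attractors. The Appendix verifies the standard parabolic facts under \eqref{f}.

\section{The limit parabolic problem}\label{s:par}

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and product of $L^2(\Omega)$, and $\|\cdot\|_2$ for the norm of $H^2(\Omega)$. The space $H^1(\Omega)$ carries the product
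\[
\ip uv_1=\ip{\nabla u}{\nabla v}+\ip uv_{L^2(\Gamma)}
\]
and the norm $\|\cdot\|_1$. Let $Y=L^2(\Omega)\times L^2(\Gamma)$. We identify $u\in H^1(\Omega)$ with $(u,u|_\Gamma)\in Y$; this embedding is dense and compact. Constants $C$ and increasing functions $Q$ may change from line to line. They depend only on $\Omega$ and $f$, and \emph{never on $\eps$} unless a subscript says so.

Put $F(s)=\int_0^sf$. The three conditions in \eqref{f} give, in order and for some $\delta\in(0,1)$,
\begin{gather}
\|f(u)-f(v)\|\le C(1+\|u\|_1^2+\|v\|_1^2)\|u-v\|_1,\label{lip}\\
\|u\|_1^2+\min\Big\{\ip{f(u)}u,\ 2\int_\Omega F(u)\dd x\Big\}\ge\delta\|u\|_1^2-C,\label{coer}\\
\int_\Omega F(u)\dd x\le\ip{f(u)}u+\frac\vartheta2\|u\|^2 .\label{conv}
\end{gather}
The first uses $H^1\subset L^6$. The second uses that $sf(s)$ and $2F(s)$ are at least $-(1-\delta)\lambda s^2-C$, and the third that $F(s)+\vartheta s^2/2$ is convex.

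Two textbook facts are needed. First, if $u,v\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$ and $\dn u+u+v=0$ weakly on $\Gamma$, then $u\in H^2(\Omega)$ and
\begin{equation}\label{ell}
\|u\|_2\le C(\|\Delta u\|+\|v\|_1);
\end{equation}
see \cite[Chapter 2]{Gr}. Second, suppose that a semigroup of continuous maps on a Banach space has a compact set attracting all bounded sets, in the Hausdorff semidistance $\dist$. Then it has a unique global attractor, that is, a compact invariant set with the same property. The attractor lies in every closed attracting set and is the $\omega$-limit set of any bounded absorbing set; see \cite{BV} or \cite[Section 2]{CS}.

The following description of \eqref{p} is known \cite{Gal,GW}. Since those papers impose different conditions on $f$, the Appendix contains a proof.

\begin{theorem}\label{par}
For each $\zeta_0\in Y$ there is a unique $u\in C([0,\infty);Y)\cap H^1_{\rm loc}((0,\infty);Y)$ with $u(0)=\zeta_0$ such that, for almost all $t$, $u(t)\in H^1(\Omega)$ and
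\begin{equation}\label{pweak}
\ip{u_t}\psi_Y+\ip u\psi_1+\ip{f(u)}\psi=0\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
The semiflow $S_0(t)\zeta_0=u(t)$ has a global attractor $\mathcal A_0$ in $Y$, and $\mathcal A_0$ is bounded in $H^2(\Omega)$.
\end{theorem}

\section{The hyperbolic relaxation problem}\label{s:hyp}

\subsection{The functional framework}

The phase space and its regular subspace are
\begin{align*}
\He&=H^1(\Omega)\times L^2(\Omega),\\
\D&=\{(u,v)\in H^2(\Omega)\times H^1(\Omega):\dn u+u+v=0\text{ on }\Gamma\},
\end{align*}
with
\[
\|(u,v)\|_{\He}^2=\|u\|_1^2+\eps\|v\|^2,\qquad \|(u,v)\|_\D^2=\|u\|_2^2+\|v\|_1^2 .
\]
The space $\D$ is closed in $H^2\times H^1$, so its closed balls are compact in $\He$. For $\varphi=(u,u_t)$ the problem reads $\varphi_t=A_\eps\varphi+\mathcal F_\eps(\varphi)$, where
\[
A_\eps(u,v)=\big(v,\eps^{-1}(\Delta u-v)\big),\quad D(A_\eps)=\D,\qquad
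\mathcal F_\eps(u,v)=\big(0,-\eps^{-1}f(u)\big).
\]
Green's formula gives $\ip{A_\eps(u,v)}{(u,v)}_{\He}=-\|v\|_Y^2$. The equation $(I-A_\eps)(u,v)=(p,q)$ amounts to
\[
v=u-p,\qquad (1+\eps)u-\Delta u=(1+\eps)p+\eps q,\qquad \dn u+2u=p\ \text{ on }\Gamma,
\]
and is solvable in $\D$ by the Lax--Milgram lemma and \eqref{ell}. Hence $\D$ is dense in $\He$ and $A_\eps$ generates a contraction semigroup \cite[Section 1.4]{Pa}.

\subsection{Well-posedness}

By \eqref{f}, the map $\mathcal F_\eps$ is $C^1$ on $\He$ and Lipschitz on bounded sets. Therefore \cite[Section 6.1]{Pa} each $\varphi_0\in\He$ has a unique maximal mild solution, which is global if it stays bounded. If $\varphi_0\in\D$, the solution is \emph{strong}: it is $C^1$ into $\He$ and continuous into $\D$. Mild solutions are the weak solutions of \cite{GS}.

A strong solution $z=u$ satisfies, with $g=f(u)$,
\begin{equation}\label{weak}
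\eps\ip{z_{tt}}\psi+\ip{z_t}\psi_Y+\ip z\psi_1+\ip g\psi=0\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
So does a difference $z=u-\hat u$ of strong solutions, with $g=f(u)-f(\hat u)$. Throughout, $\varphi=(u,u_t)$ and $\hat\varphi=(\hat u,\hat u_t)$ denote the solutions with data $\varphi_0$ and $\hat\varphi_0$.

\begin{lemma}\label{wp}
All mild solutions are global. If $\|\varphi_0\|_{\He},\|\hat\varphi_0\|_{\He}\le R$, then for all $t\ge0$ and some $\nu=\nu(R)>0$,
\begin{gather}
\|\varphi(t)\|_{\He}^2+\int_0^\infty\|u_t\|^2\dd s\le Q(R),\label{energy}\\
\|\varphi(t)-\hat\varphi(t)\|_{\He}^2+\int_0^t\|u_t-\hat u_t\|^2\dd s\le e^{2\nu t}\|\varphi_0-\hat\varphi_0\|_{\He}^2 .\label{cont}
\end{gather}
\end{lemma}

\begin{proof}
For strong solutions, $\psi=2z_t$ in \eqref{weak} gives
\[
\ddt\|(z,z_t)\|_{\He}^2+2\|z_t\|_Y^2=-2\ip g{z_t}.
\]
If $z=u$, the right side is $-2\ddt\int_\Omega F(u)$, and \eqref{coer} yields \eqref{energy} and global existence. If $z=u-\hat u$, it is at most $\|z_t\|^2+Q(R)\|z\|_1^2$ by \eqref{lip}, which yields \eqref{cont}. By \eqref{cont} and the density of $\D$, every mild solution is a limit of strong ones, locally uniformly on $[0,\infty)$, and both estimates pass to the limit.
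\end{proof}

Thus $\Se(t)\varphi_0=\varphi(t)$ is a continuous semiflow on $\He$. By the same approximation, it suffices to prove the next two lemmas for strong solutions.

\subsection{The global attractor $\Ae$}

Both lemmas use one multiplier. Taking $\psi=2z_t+z$ in \eqref{weak} and using $\eps\le1$, we obtain
\begin{equation}\label{basic}
\ddt\mathcal N(z)+\|z_t\|_Y^2+\|z\|_1^2+\ip g{2z_t+z}\le0,
\end{equation}
where $\mathcal N(z)=\eps\|z_t\|^2+\eps\ip{z_t}z+\frac12\|z\|_Y^2+\|z\|_1^2$. By Young's inequality,
\begin{equation}\label{equiv}
\frac\eps2\|z_t\|^2+\|z\|_1^2\le\mathcal N(z)\le C\|(z,z_t)\|_{\He}^2 .
\end{equation}

\begin{lemma}\label{absorb}
There is $R_0$ such that the ball $\Be=\{\|\varphi\|_{\He}\le R_0\}$ contains $\varphi(t)$ whenever $\|\varphi_0\|_{\He}\le R$ and $t\ge t_R$. Neither $R_0$ nor $t_R$ depends on $\eps$.
\end{lemma}

\begin{proof}
Put $W=\mathcal N(u)+2\int_\Omega F(u)$ and $G=\|u_t\|^2+\|u\|_1^2+\ip{f(u)}u$. Then $W'+G\le0$ by \eqref{basic}. By \eqref{conv}, \eqref{equiv} and then \eqref{coer},
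\[
W\le2G+C(\|u_t\|^2+\|u\|_1^2)\le C_1G+C .
\]
Hence $W'+W/C_1\le C$, and $W(t)\le Q(R)e^{-t/C_1}+C$. Finally, $W\ge\frac\delta2\|\varphi\|_{\He}^2-C$ by \eqref{coer} and \eqref{equiv}.
\end{proof}

The next lemma is the only place where the critical growth of $f$ requires care.

\begin{lemma}\label{diff}
There is $\omega>0$, independent of $\eps$, such that for $\|\varphi_0\|_{\He},\|\hat\varphi_0\|_{\He}\le R$ and $t\ge0$,
\begin{equation}\label{qs}
\|\varphi(t)-\hat\varphi(t)\|_{\He}\le Q(R)\Big(e^{-\omega t}\|\varphi_0-\hat\varphi_0\|_{\He}+\|u-\hat u\|_{L^2((0,t)\times\Omega)}\Big).
\end{equation}
In particular, for all $t,h\ge0$,
\begin{equation}\label{shift}
\|\varphi(t+h)-\varphi(t)\|_{\He}\le Q(R)\Big(e^{-\omega t}\|\varphi(h)-\varphi(0)\|_{\He}+h\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=u-\hat u$. Then $g=(a-\vartheta)z$, where
\[
a=\vartheta+\int_0^1f'(\hat u+\sigma z)\dd\sigma\ge0,\qquad
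|a_t|\le\ell(1+|u|+|\hat u|)(|u_t|+|\hat u_t|).
\]
The function $a$ is $C^1$ in time with values in $L^3(\Omega)$, and $\|a\|_{L^3}\le Q(R)$. Set $\Lambda=\mathcal N(z)+\ip{az}z$. By \eqref{equiv},
\begin{equation}\label{Lequiv}
\tfrac12\|(z,z_t)\|_{\He}^2\le\Lambda\le Q(R)\|(z,z_t)\|_{\He}^2 .
\end{equation}
Since $2\ip{az}{z_t}=\ddt\ip{az}z-\ip{a_t}{z^2}$, inequality \eqref{basic} becomes
\[
\Lambda'+\|z_t\|_Y^2+\|z\|_1^2+\ip{az}z\le\ip{a_t}{z^2}+\vartheta\ip z{2z_t+z}.
\]
Let $m=\|u_t\|^2+\|\hat u_t\|^2$. H\"older's inequality with exponents $6,2,3$ and Young's inequality give
\begin{gather*}
\ip{a_t}{z^2}\le Q(R)\sqrt m\,\|z\|_1^2\le\tfrac12\|z\|_1^2+Q(R)\,m\Lambda,\\
\vartheta\ip z{2z_t+z}\le\tfrac12\|z_t\|^2+C\|z\|^2 .
\end{gather*}
Also $\Lambda\le C(\|z_t\|^2+\|z\|_1^2)+\ip{az}z$. So, for some $\omega>0$ depending only on $\Omega$,
\begin{equation}\label{Lineq}
\Lambda'+2\omega\Lambda+\|z_t\|_{L^2(\Gamma)}^2\le Q(R)\,m\Lambda+C\|z\|^2 .
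\end{equation}
By \eqref{energy}, $\int_0^\infty m\le Q(R)$. The usual Gr\"onwall lemma now gives
\[
\Lambda(t)\le Q(R)\Big(e^{-2\omega t}\Lambda(0)+\int_0^t\|z\|^2\dd s\Big),
\]
and \eqref{qs} follows from \eqref{Lequiv}. For \eqref{shift}, take $\hat\varphi=\varphi(\cdot+h)$ and note that, by Cauchy--Schwarz and \eqref{energy},
\begin{equation}\label{L2shift}
\int_0^\infty\|u(s+h)-u(s)\|^2\dd s\le h^2\int_0^\infty\|u_t\|^2\dd s\le Q(R)h^2 .
\end{equation}
\end{proof}

Estimate \eqref{shift} says that after time $t$ a trajectory looks Lipschitz on all time scales above $e^{-\omega t}$. We average on that scale.

\begin{theorem}\label{ball}
There is $R_1$, independent of $\eps$, such that $\Ce=\{\varphi\in\D:\|\varphi\|_\D\le R_1\}$ satisfies
\begin{equation}\label{attr}
\dist_{\He}(\Se(t)\varphi_0,\Ce)\le Q(R)e^{-\omega t}\qquad\text{for }\|\varphi_0\|_{\He}\le R,\ t\ge0 .
\end{equation}
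\end{theorem}

\begin{proof}
Let $\varphi_0\in\Be\cap\D$ and $t\ge0$, and put
\[
h=e^{-\omega t},\qquad (p,q)=\frac1h\int_t^{t+h}\varphi(s)\dd s\in\D .
\]
By \eqref{shift} and \eqref{energy},
\begin{equation}\label{osc}
\|\varphi(s)-\varphi(t)\|_{\He}\le Ch\qquad\text{for }t\le s\le t+h .
\end{equation}
Hence $\|\varphi(t)-(p,q)\|_{\He}\le Ch$. Averaging $u_t$ and equation \eqref{h1} gives
\[
q=\frac{u(t+h)-u(t)}h,\qquad
\Delta p=q+\eps\,\frac{u_t(t+h)-u_t(t)}h+\frac1h\int_t^{t+h}f(u)\dd s .
\]
By \eqref{osc}, \eqref{lip} and \eqref{energy}, $\|q\|_1+\|\Delta p\|\le C$. Then \eqref{ell} gives $\|(p,q)\|_\D\le R_1$, with $R_1$ independent of $\eps$, $t$ and $\varphi_0$.

This proves \eqref{attr} on $\Be\cap\D$, and hence on $\Be$ by density. For general $\varphi_0$, use Lemma \ref{absorb} when $t\ge t_R$ and \eqref{energy} when $t\le t_R$.
\end{proof}

\begin{theorem}\label{global}
For every $\eps\in(0,1]$, the semiflow $\Se$ has a global attractor $\Ae\subset\Ce$ in $\He$, equal to the $\omega$-limit set of $\Be$. Trajectories on $\Ae$ are strong solutions, and at all times
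\begin{equation}\label{reg}
\|u\|_2+\|u_t\|_1+\sqrt\eps\,\|u_{tt}\|\le C .
\end{equation}
\end{theorem}

\begin{proof}
The set $\Ce$ is compact and attracting, so $\Ae$ exists and lies in $\Ce\subset\D$. Only the bound on $u_{tt}$ remains. By invariance, any $\xi\in\Ae$ equals $\Se(t)\varphi_0$ for some $\varphi_0\in\Ae$, with $t$ as large as we please. Thus \eqref{shift} gives
\begin{equation}\label{Lip}
\|\Se(h)\xi-\xi\|_{\He}\le Ch\qquad\text{for }h\ge0 .
\end{equation}
Divide by $h$ and let $h\to0$.
\end{proof}

\begin{remark}
The definition of strong solution in \cite{GS} also asks for $u_{tt}\in L^2(0,\infty;L^2(\Gamma))$. This holds on $\Ae$. Indeed, for $z=u(\cdot+h)-u$ we have $\Lambda\le Ch^2$ by \eqref{Lip}. Integrating \eqref{Lineq} and using \eqref{L2shift} gives $\int_0^\infty\|z_t\|_{L^2(\Gamma)}^2\le Ch^2$.
\end{remark}

\subsection{Upper-semicontinuity at $\eps=0$}

Following \cite{GS}, we place all the attractors in
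\[
\mathcal X_1=H^1(\Omega)\times L^2(\Gamma)\times L^2(\Omega)\times L^2(\Gamma),
\]
with the unweighted product norm, by setting
\begin{align*}
\mathbb A_\eps&=\{(u,\,u|_\Gamma,\,v,\,v|_\Gamma):(u,v)\in\Ae\},\qquad\eps\in(0,1],\\
\mathbb A_0&=\{(u,\,u|_\Gamma,\,\Delta u-f(u),\,-\dn u-u|_\Gamma):u\in\mathcal A_0\}.
\end{align*}
We can now prove the main theorem of \cite{GS}.

\begin{theorem}\label{usc}
Under \eqref{f},
\[
\lim_{\eps\to0}\ \sup_{\xi\in\mathbb A_\eps}\ \inf_{\eta\in\mathbb A_0}\|\xi-\eta\|_{\mathcal X_1}=0 .
\]
\end{theorem}

\begin{proof}
Let $\eps_n\to0$ and $(u_n,v_n)\in\mathcal A_{\eps_n}$. It suffices to show that the corresponding points of $\mathbb A_{\eps_n}$ have a subsequence converging in $\mathcal X_1$ to a point of $\mathbb A_0$.

By \eqref{reg}, a subsequence of $(u_n,v_n)$ converges weakly in $\D$ to some $(u_*,v_*)$. The embeddings $H^2\subset H^1\subset Y$ are compact, so the corresponding points converge in $\mathcal X_1$ to $(u_*,u_*|_\Gamma,v_*,v_*|_\Gamma)$. Since $(u_*,v_*)\in\D$, we have $v_*|_\Gamma=-\dn u_*-u_*|_\Gamma$. By \eqref{h1} and \eqref{reg},
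\[
\|\Delta u_n-f(u_n)-v_n\|\le C\sqrt{\eps_n},
\]
so $v_*=\Delta u_*-f(u_*)$. It remains to show that $u_*\in\mathcal A_0$.

Fix $T>0$ and $n$. Choose a trajectory $(u,u_t)$ on $\mathcal A_{\eps_n}$ with $u(T)=u_n$, and put $w(t)=u(t)-S_0(t)u(0)$. Subtract \eqref{pweak} from \eqref{weak} and take $\psi=2w$. Since $f'\ge-\vartheta$,
\[
\ddt\|w\|_Y^2\le2\vartheta\|w\|^2+2\eps_n\|u_{tt}\|\,\|w\|\le(2\vartheta+1)\|w\|_Y^2+C\eps_n .
\]
Now $w(0)=0$, and $u(0)$ lies in the fixed bounded set $B=\{y\in H^2(\Omega):\|y\|_2\le R_1\}$. Therefore
\[
\dist_Y(u_n,\mathcal A_0)\le C\sqrt{\eps_n}\,e^{(\vartheta+1)T}+\dist_Y(S_0(T)B,\mathcal A_0).
\]
Let $n\to\infty$ and then $T\to\infty$. As $\mathcal A_0$ is closed in $Y$, it contains $u_*$.
\end{proof}

\section{Exponential attractors}\label{s:exp}

This section is not needed for Theorem \ref{usc}. It shows that the remaining theorem of \cite{GS} also follows from Lemma \ref{diff}, in a stronger form. The covering argument is standard \cite{EMZ,MP,CL,CS}, and the last step is the transitivity argument of \cite{FGMZ}. We write them out to track the dependence on $\eps$.

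\begin{theorem}\label{expo}
There are $R_2,d,\varrho>0$, independent of $\eps$, such that for each $\eps\in(0,1]$ some compact set $\Me\subset\He$, contained in the ball of radius $R_2$ of $\D$, satisfies:
\begin{enumerate}
\item[(i)] $\Se(t)\Me\subset\Me$ for $t\ge0$;
\item[(ii)] the fractal dimension of $\Me$ in $\He$ is at most $d$;
\item[(iii)] $\dist_{\He}(\Se(t)\varphi_0,\Me)\le Q_\eps(R)e^{-\varrho t}$ for $\|\varphi_0\|_{\He}\le R$ and $t\ge0$.
\end{enumerate}
\end{theorem}

Theorem \ref{ball} remains true when $R_1$ is increased, so one may arrange $\Me\subset\Ce$ as in \cite{GS}. Since $\Ae\subset\Me$, we also obtain the following.

\begin{corollary}
The fractal dimension of $\Ae$ in $\He$ is bounded uniformly in $\eps\in(0,1]$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{expo}]
\emph{Step 1: a regular positively invariant set.} If $\varphi_0\in\Ce$, then $\|\varphi_t(0)\|_{\He}\le C\eps^{-1/2}$ by \eqref{h1}. Dividing \eqref{shift} by $h$ and letting $h\to0$, we get
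\[
\|\varphi_t(t)\|_{\He}\le C(\eps^{-1/2}e^{-\omega t}+1)\le C
\qquad\text{for }t\ge t_\eps:=\frac{\ln(1/\eps)}{2\omega}.
\]
By \eqref{h1} and \eqref{ell}, the positively invariant set $\Ke=\bigcup_{t\ge t_\eps}\Se(t)\Ce$ lies in a ball of $\D$ whose radius $R_2$ is independent of $\eps$. Trajectories in $\Ke$ have speed at most $C$ in $\He$, and $\Ke$ has diameter at most some $r_0$ independent of $\eps$.

\emph{Step 2: coverings.} By \eqref{qs} and \eqref{cont} there are $T,C_0,L$, independent of $\eps$, such that for $\varphi_0,\hat\varphi_0\in\Ke$ and $\Omega_T=(0,T)\times\Omega$,
\begin{align*}
\|\varphi(T)-\hat\varphi(T)\|_{\He}&\le\tfrac14\|\varphi_0-\hat\varphi_0\|_{\He}+C_0\|u-\hat u\|_{L^2(\Omega_T)},\\
\|u-\hat u\|_{H^1(\Omega_T)}&\le L\|\varphi_0-\hat\varphi_0\|_{\He}.
\end{align*}
By Rellich's theorem, the ball of radius $L$ in $H^1(\Omega_T)$ is a union of $N$ sets of $L^2$-diameter at most $1/(4C_0)$, with $N$ independent of $\eps$.

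Let $X\subset\Ke$ have diameter at most $r$. Fix $\hat\varphi_0\in X$, and sort the points $\varphi_0\in X$ according to which of the $N$ sets contains $(u-\hat u)/r$. The image of each class under $\Se(T)$ has diameter at most $r/2$. By induction, $\Se(kT)\Ke$ is a union of at most $N^k$ nonempty sets of diameter at most $r_02^{-k}$. Let $E_k$ consist of one point from each, and define
\[
\Me=\overline{\bigcup_{k\ge0}\ \bigcup_{t\ge0}\Se(t)E_k}^{\,\He}.
\]
This is a closed subset of the ball of radius $R_2$ of $\D$, so it is compact. It satisfies (i) by continuity of $\Se(t)$.

\emph{Step 3: dimension.} Fix $n\ge1$. The sets $\Se(t)E_k$ with $k\ge n$ or $t\ge nT$ lie in $\Se(nT)\Ke$. The others lie on at most $nN^n$ curves, each of length at most $CnT$. So $\Me$ is covered by $Cn^2(2N)^n$ closed balls of radius $r_02^{-n}$, and (ii) holds with $d=1+\log_2N$.

\emph{Step 4: attraction.} If $\tau\ge t_\eps+kT$, then $\Se(\tau)\Ce\subset\Se(kT)\Ke$, which is within $r_02^{-k}$ of $E_k$. Together with \eqref{energy}, this gives
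\[
\dist_{\He}(\Se(\tau)\Ce,\Me)\le c_\eps2^{-\tau/T}\qquad\text{for }\tau\ge0 .
\]
Let $\varphi_0\in\Be$. By \eqref{attr}, $\Se(s)\varphi_0$ is within $Ce^{-\omega s}$ of a point of $\Ce$. Hence \eqref{cont} gives, with $\nu$ independent of $\eps$,
\[
\dist_{\He}(\Se(s+\tau)\varphi_0,\Me)\le Ce^{\nu\tau-\omega s}+c_\eps2^{-\tau/T}.
\]
Take $\tau=\sigma t$ and $s=(1-\sigma)t$, where $\sigma=\omega/(2\omega+2\nu)$. This proves (iii) on $\Be$, with $\varrho=\min\{\omega/2,\ \sigma T^{-1}\ln2\}$. Lemma \ref{absorb} and \eqref{energy} extend it to all bounded sets.
\end{proof}

\section{Appendix}

We prove Theorem \ref{par} from two facts in \cite[Chapter III]{Br}. Let $J:Y\to(-\infty,\infty]$ be convex, lower semicontinuous and finite on a dense set.
\begin{enumerate}
\item[(a)] For each $\zeta_0\in Y$, the inclusion $u_t+\partial J(u)\ni\vartheta u$ has a unique solution in $C([0,\infty);Y)\cap H^1_{\rm loc}((0,\infty);Y)$ with $u(0)=\zeta_0$, and $u(t)$ depends continuously on $\zeta_0$.
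\item[(b)] If $u$ is $H^1$ and $g$ is $L^2$ on a compact interval, with values in $Y$, and $g\in\partial J(u)$ almost everywhere, then $J(u)$ is absolutely continuous with derivative $\ip g{u_t}_Y$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{par}]
Let $E(u)=\|u\|_1^2+2\int_\Omega F(u)$. Define $J=\frac12E+\frac\vartheta2\|\cdot\|_Y^2$ on $H^1(\Omega)$, and $J=\infty$ elsewhere. On $H^1(\Omega)$ this functional is convex, differentiable and, by \eqref{coer}, coercive. So it is lower semicontinuous on $Y$, and the inclusion in (a) is \eqref{pweak}. By (b), $\ddt E(u)=-2\|u_t\|_Y^2$.

Put $G=\|u\|_1^2+\ip{f(u)}u$. Taking $\psi=u$ gives $\frac12\ddt\|u\|_Y^2+G=0$. By \eqref{coer} and \eqref{conv}, $\|u\|_Y^2\le CG+C$ and $E(u)\le CG+C$. Hence, once $t$ is large in terms of $\|\zeta_0\|_Y$, we have $\|u(t)\|_Y\le C$ and
\[
E(u(t+1))\le\int_t^{t+1}E(u)\dd s\le C .
\]
A ball of $H^1(\Omega)$ is therefore absorbing. It is compact in $Y$, so $\mathcal A_0$ exists and lies in it.

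Let $u$ be a complete trajectory on $\mathcal A_0$, so that $\int_{\mathbb R}\|u_t\|_Y^2\le C$. Then $z=u(\cdot+h)-u$ belongs to $H^1(\mathbb R;Y)$, and $\int_{\mathbb R}\|z\|_Y^2\le Ch^2$ as in \eqref{L2shift}. Test the equation for $z$ with $z$, and also apply (b) to $\frac12\|z\|_1^2$ together with \eqref{lip}. This gives
\[
\ddt\|z\|_Y^2+2\|z\|_1^2\le2\vartheta\|z\|^2,\qquad \ddt\|z\|_1^2\le C\|z\|_1^2 .
\]
The first inequality yields $\int_{\mathbb R}\|z\|_1^2\le Ch^2$, and the second then yields $\|z(t)\|_1^2\le C\int_{t-1}^t\|z\|_1^2\le Ch^2$. So $\|u_t\|_1\le C$ almost everywhere. By \eqref{pweak} and \eqref{ell}, $\|u(t)\|_2\le C$ for almost all $t$, and by continuity for all $t$.
\end{proof}

\end{document}
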